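\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pr}{\mathrm{P}}
\newcommand{\ex}{\mathrm{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\cross}{cr}
\numberwithin{equation}{section}

\title{On short refutations for random $k$-SAT with power-law degrees, geometry or communities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Power-law, geometric and community attachment formulas are three random models of $k$-SAT designed to resemble industrial instances. For each of them, with $k\ge3$, $n$ variables and linearly many clauses, we locate the point at which short refutations disappear. Power-law formulas need refutations of size $e^{\Omega(n)}$ at all constant densities exactly when the exponent exceeds $(2k-1)/(k-1)$. This closes a gap left by Bl\"asius, Friedrich, G\"obel, Levy and Rothenberger, and it follows from a necessary and sufficient condition for general variable frequencies. Unweighted geometric formulas pass from refutations of bounded size to refutations of size $e^{\Omega(n)}$ at temperature $1+1/(2^k+k-1)$. Community attachment formulas become hard at community size $n^{1/\ell}$, where $\ell=(k-2)2^k+2$. For $k=3$ this extends the known hardness from $n^{1/10}$ communities to $o(n^{9/10})$ communities, which is best possible. The lower bounds hold for resolution, polynomial calculus and sum-of-squares.
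\end{abstract}

\section{Introduction}

We study the length of proofs of unsatisfiability for random $k$-SAT formulas whose clauses do not choose their variables uniformly. When the choice is uniform and the number of clauses is linear in the number $n$ of variables, Chv\'atal and Szemer\'edi~\cite{CS} proved that with high probability (whp) every resolution refutation is exponentially long. A run of a clause-learning solver on an unsatisfiable formula yields a resolution refutation~\cite{BKS}, so these solvers need exponential time. Yet they routinely handle industrial formulas with millions of variables.

Two features of industrial formulas have been offered as an explanation. One is heterogeneity: a few variables occur far more often than the rest. The other is locality: clauses tend to join variables that are related to each other. Ans\'otegui, Bonet and Levy~\cite{ABL} modelled the first by variable frequencies that follow a power law with exponent $\beta$. Gir\'aldez-Cru and Levy modelled the second by a partition of the variables into communities~\cite{GL15}, and later by an underlying geometry whose influence is controlled by a temperature $T$~\cite{GL17}. For which values of the parameters do these models have short refutations?

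For the power-law model, Friedrich, Krohmer, Rothenberger, Sauerwald and Sutton~\cite{FKRSS} identified the exponent $\beta_k=(2k-1)/(k-1)$. Below it, the formula whp contains a contradiction of bounded size, and above it the satisfiability threshold is of order $n$. Bl\"asius, Friedrich, G\"obel, Levy and Rothenberger~\cite{BFGLR} proved that the resolution width is linear, and so the size is exponential, when $\beta>\min\{3,(2k-2)/(k-2)\}$. For the remaining exponents above $\beta_k$ they obtained sublinear bounds on the width. For instance, if $k=3$, then $\beta_k=5/2$, and for $5/2<\beta<3$ their bound is about $n^{(4\beta-10)/(\beta-1)}$. The size--width relation turns this into a superpolynomial bound for general resolution only when $\beta>19/7$.

The same paper shows that geometric formulas whp contain a contradiction of bounded size if $T<1$; it does not cover $T\ge1$. For community attachment, Mull, Fremont and Seshia~\cite{MFS} proved hardness for resolution with up to about $n^{1/10}$ communities. They also reported experiments indicating that hardness persists for many more.

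In this paper we find the transition in all three models. Power-law formulas are exponentially hard for every $\beta>\beta_k$. The critical temperature of the unweighted geometric model is $1+1/(2^k+k-1)$; in particular it is not $1$. The critical community size is $n^{1/\ell}$ with $\ell=(k-2)2^k+2$. The last two results come from a general dichotomy: if no variable is strongly tied to a small set of other variables, then whp the formula either contains a contradiction of bounded size or is hard. We treat heterogeneity and locality separately, and we do not determine the transition when power-law weights and geometry are both present.

The models and the results are stated in Section~\ref{sec:results}. Section~\ref{sec:het} deals with unequal frequencies, and Section~\ref{sec:dich} with the dichotomy. We apply the dichotomy to geometric formulas in Section~\ref{sec:geo} and to communities in Section~\ref{sec:com}.

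\section{Main results}\label{sec:results}

\noindent\textbf{Notation.} The integer $k\ge3$ is fixed, $[n]=\{1,\dots,n\}$, and whp means with probability tending to $1$ as $n\to\infty$. The letters $c$ and $C$ stand for positive constants that may change from line to line. They, and the implicit constants, may depend on the fixed parameters of the model.

A random formula $\Phi$ is a list of $m$ clauses on the variable set $[n]$, each involving $k$ distinct variables. Unless we say otherwise, the signs of the literals are uniform and independent of everything else. Hence $\Phi$ is whp unsatisfiable if $m\ge2^kn$. A \emph{subformula} $F$ is a sublist. We write $|F|$ for the number of its clauses, $V(F)$ for the set of its variables, and $\partial F$ for the set of variables that occur in exactly one of its clauses. Connectedness refers to the bipartite incidence graph of clauses and variables. For a partial assignment $\rho$, the formula $\Phi|_\rho$ is obtained by deleting the satisfied clauses and the false literals.

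We consider three proof systems: resolution, polynomial calculus over any field, and sum-of-squares. In the last two, each literal has its own $0/1$ variable and each clause is encoded by the vanishing of a monomial; see~\cite{MN,AH}. The size of a refutation is the number of its clauses or monomials, and the degree of a resolution refutation is its width. Let $\size(\Phi)$ and $\deg(\Phi)$ be the least size and the least degree of a refutation in any of these systems. Both are infinite if $\Phi$ is satisfiable. Thus our lower bounds hold in all three systems. Our upper bounds are attained in tree-like resolution.

\medskip

In the \emph{non-uniform model} we are given probabilities $p_1\ge\dots\ge p_n>0$ with sum $1$, depending on $n$. Each clause, independently, draws $k$ variables one after another without repetition, with probabilities proportional to the $p_i$. Put $W(t)=p_1+\dots+p_t$.

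\begin{theorem}\label{thm:het}
Suppose that $p_1=O(p_k)$. If
\begin{equation}\label{eq:cond}
\lim_{\eps\to0}\ \limsup_{n\to\infty}\ \max_{1\le t\le\eps n}\ \frac nt\,W(t)^k=0,
\end{equation}
then for every $m=O(n)$, whp $\deg(\Phi)=\Omega(n)$ and $\size(\Phi)\ge e^{\Omega(n)}$. If \eqref{eq:cond} fails, then there is a constant $\Delta$ such that, for $m\ge\Delta n$ and along a subsequence of values of $n$, we have $\size(\Phi)\le e^{o(n)}$ with probability at least $1/2$.
\end{theorem}

In words, the only way for unequal frequencies to destroy exponential hardness is that $o(n)$ most frequent variables carry a contradiction of their own at some constant density.

The \emph{power-law model} with exponent $\beta>2$ is the case $p_i\propto i^{-1/(\beta-1)}$. Here
\begin{equation}\label{eq:a}
W(t)=\Theta\bigl((t/n)^a\bigr),\qquad a:=\frac{\beta-2}{\beta-1},
\end{equation}
and $ka>1$ if and only if $\beta>\beta_k=(2k-1)/(k-1)$.

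\begin{corollary}\label{cor:power}
If $\beta>\beta_k$ and $m=O(n)$, then whp $\size(\Phi)\ge e^{\Omega(n)}$. If $\beta\le\beta_k$ and $m/n$ exceeds a suitable constant, then $\size(\Phi)$ is bounded in probability.
\end{corollary}

The case $\beta<\beta_k$ is due to Friedrich et al.~\cite{FKRSS}. For $\beta_k<\beta<3$ we also determine the degree at higher densities, up to a logarithm of the density.

\begin{theorem}\label{thm:dense}
Let $\beta_k<\beta<3$ and $m=\Delta n$, where $\Delta=\Delta(n)$ exceeds a suitable constant. If $\tau:=n\Delta^{-1/(ka-1)}\to\infty$, then whp
\[
\frac{c\,\tau}{\log\Delta}\le\deg(\Phi)\le C\tau .
\]
\end{theorem}

Next we consider locality. Let $X_i$ be the set of variables of the $i$-th clause.

\begin{definition}
Fix $D\ge1$ and $0<\eta\le1$, and let $n^\eta\le s\le n$. A random formula is \emph{diffuse at scale $s$} if $X_1,\dots,X_m$ are independent and, for all $u\in[n]$ and $S\subseteq[n]\setminus\{u\}$,
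\begin{equation}\label{eq:diffuse}
\sum_{i=1}^m\pr(u\in X_i)\le D,\qquad
\sum_{i=1}^m\pr(u\in X_i,\ X_i\cap S\ne\varnothing)\le D\Bigl(\frac{|S|}{s}\Bigr)^{\eta}.
\end{equation}
\end{definition}

\begin{theorem}\label{thm:dich}
There is $B=B(k,\eta)$ with the following property. If $\Phi$ is diffuse at scale $s$, then whp, for every choice of the signs, either $\Phi$ has an unsatisfiable subformula with at most $B$ clauses, or
\[
\deg(\Phi)=\Omega(s)\qquad\text{and}\qquad
\log\size(\Phi)=\Omega\Bigl(\frac{s}{\log^6n}+\frac{s^2}{n}\Bigr).
\]
The implicit constants and the rate of convergence depend only on $k$, $D$ and $\eta$.
\end{theorem}

The usual expansion argument does not apply directly, since a diffuse formula may contain polynomially many small subformulas with empty boundary. We show by a first moment bound that there are no connected dense subformulas of intermediate size. Excluding witnesses of intermediate size is a familiar step in bootstrap percolation, cf.\ Aizenman and Lebowitz~\cite{AiL} and Acan and Pittel~\cite{AP}. Here it confines all failures of expansion to disjoint pieces of bounded size, which can be satisfied simultaneously. Restoring expansion by a restriction is in the spirit of the closure operations of~\cite{AR,AHI}. The term $s/\log^6n$ comes from a random restriction, as in Beame and Pitassi~\cite{BP}.

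The \emph{geometric model} is the model of~\cite{BFGLR} with equal weights. Fix a dimension $d\ge1$, a norm and a temperature $T>0$. The variables and the clauses receive independent uniform positions on the torus $\mathbb R^d/\mathbb Z^d$. Given the positions, each clause independently draws $k$ variables without repetition. A clause at $z$ gives to a variable at $x$ the weight $\|z-x\|^{-d/T}$.

\begin{theorem}\label{thm:geo}
Let $m=\Theta(n)$ and
\[
T_k=1+\frac1{2^k+k-1}.
\]
If $T<T_k$, then whp $\Phi$ contains all $2^k$ clauses on some $k$ variables. If $T>T_k$, then whp $\deg(\Phi)=\Omega(n)$ and $\size(\Phi)\ge e^{\Omega(n)}$.
\end{theorem}

So for 3-SAT the critical temperature is $11/10$, whatever the dimension, the norm and the constant density.

In the \emph{community attachment model} the variables are split into $q\ge k$ communities of size $h=n/q\ge k$, and $\pi\in(0,1]$ is fixed. Each clause, independently, is with probability $\pi$ uniform among the clauses that lie within a community. Otherwise it is uniform among the \emph{bridges}, that is, the clauses that meet $k$ different communities.

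\begin{theorem}\label{thm:com}
Let $m=\Theta(n)$ and $\ell=(k-2)2^k+2$. If $h/n^{1/\ell}\to0$, then whp $\Phi$ has an unsatisfiable subformula with $2^k$ clauses. If $h/n^{1/\ell}\to\infty$, then whp
\[
\deg(\Phi)=\Omega(h)\qquad\text{and}\qquad \log\size(\Phi)=\Omega(h/\log^6n).
\]
In the latter case, if $\pi m\ge2^kn$, then also $\deg(\Phi)\le h$ and $\size(\Phi)\le2^{h+1}$ whp.
\end{theorem}

We will use the following known results. Call a formula an \emph{$(r,\delta)$-expander} if $|\partial F|\ge\delta|F|$ for all its subformulas with $|F|\le r$.

\begin{lemma}\label{lem:known}
There is $c=c(k)>0$ such that the following hold for every formula $\Psi$ on at most $n$ variables with at most $k$ literals per clause.
\begin{enumerate}
\item[(a)] If $r\ge1$ and $\Psi$ is an $(r,\delta)$-expander, then $\deg(\Psi)\ge c\,\delta r$.
\item[(b)] If $\deg(\Psi)\ge k+4$, then $\size(\Psi)\ge\exp\bigl(c(\deg(\Psi)-k-4)^2/n\bigr)$.
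\item[(c)] If $\Psi$ is minimally unsatisfiable, then $|V(\Psi)|\le|\Psi|-1$.
\end{enumerate}
\end{lemma}

Part (a) is due to Ben-Sasson and Wigderson~\cite{BW} for resolution, to Alekhnovich and Razborov~\cite{AR} for polynomial calculus (see~\cite{MN} for this form), and to Grigoriev~\cite{Gri} and Schoenebeck~\cite{Sch} for sum-of-squares. In the last case one replaces each clause by a parity equation that implies it. By expansion, any derivation of $0=1$ by adding equations passes through an equation with $\Omega(\delta r)$ variables, and~\cite{Sch} converts this into a degree bound. Part (b) is proved for the three systems in~\cite{BW}, \cite{IPS} and~\cite{AH}. Part (c) is Tarsi's lemma; see~\cite{AhL}.

A few elementary facts will be used without comment. Restrictions increase neither size nor degree. An unsatisfiable formula on $t$ variables has a tree-like resolution refutation of width at most $t$ and size at most $2^{t+1}$. An unsatisfiable formula whose clauses all have at least $j$ literals has at least $2^j$ clauses. A minimally unsatisfiable formula is connected and has empty boundary.

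\section{Formulas with unequal frequencies}\label{sec:het}

This section contains the proofs of Theorem~\ref{thm:het}, Corollary~\ref{cor:power} and Theorem~\ref{thm:dense}. Let $A\ge1$ be a constant with $p_1\le Ap_k$. For $t\ge k$ we have $W(k-1)\le(k-1)Ap_k\le(k-1)A\,(W(t)-W(k-1))$, and therefore
\begin{equation}\label{eq:rest}
W(t)-W(k-1)\ge\frac{W(t)}{kA}.
\end{equation}

\subsection{Small subformulas}

\begin{lemma}\label{lem:top}
For $k\le t\le n$, the clauses with all variables in $[t]$ form a satisfiable formula with probability at most $2^t\exp(-c\,mW(t)^k)$.
\end{lemma}

\begin{proof}
By \eqref{eq:rest}, each draw falls in $[t]$ with conditional probability at least $W(t)/(kA)$. So a clause lies in $[t]$ and is falsified by a given assignment to $[t]$ with probability at least $(2kA)^{-k}W(t)^k$. Take the union bound over the assignments.
\end{proof}

The next lemma is the main estimate. For subformulas with $t$ clauses, it measures the $t$ largest frequencies in $\ell_1$ and the others in $\ell_2$. Put
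\[
\kappa(t)=\max\Bigl\{W(t),\ \Bigl(t\sum_{i>t}p_i^2\Bigr)^{1/2}\Bigr\}.
\]
Since $t\sum_{i>t}p_i^2\le tp_t\le1$, we have $\kappa(t)\le1$.

\begin{lemma}\label{lem:moment}
There is $C_0=C_0(k,A)$ such that, for $1\le t\le n$ and $0<\delta\le1$, the expected number of subformulas $F$ with $|F|=t$ and $|\partial F|\le\delta t$ is at most
\[
\Bigl(\frac{C_0\,m\,\kappa(t)^{k-\delta}}{t}\Bigr)^{t}.
\]
\end{lemma}

\begin{proof}
Write $\kappa=\kappa(t)$. By \eqref{eq:rest} with $t=n$, a clause draws a given sequence $v_1,\dots,v_k$ with probability at most $(kA)^kp_{v_1}\cdots p_{v_k}$. So the expectation is at most $(em/t)^t(kA)^{kt}Q$, where $Q$ is the probability that, among $kt$ independent samples from $(p_i)$, at most $\delta t$ values occur exactly once.

Call a sample \emph{heavy} if its value is at most $t$. Call any other sample \emph{single} or \emph{repeated}, according as its value occurs once or more often. Let $Q_L$ be the probability that $L$ independent samples all exceed $t$ and take no value exactly once. Since $e^y-y\le e^{y^2}$, for every $z>0$ we have
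\[
Q_L=L!\,[x^L]\prod_{i>t}\bigl(e^{p_ix}-p_ix\bigr)\le L!\,z^{-L}\exp\Bigl(z^2\sum_{i>t}p_i^2\Bigr).
\]
For $L\le kt$, the choice $z=t/\kappa$ gives $Q_L\le e^t(k\kappa)^L$.

There are at most $3^{kt}$ ways to specify the types of the samples. If $j$ are heavy and $L$ are repeated, then $j+L\ge(k-\delta)t$ on our event, and the specification has probability at most
\[
W(t)^jQ_L\le e^tk^{kt}\kappa^{(k-\delta)t}.
\]
The lemma follows with $C_0=e^2(3k^2A)^k$.
\end{proof}

Under \eqref{eq:cond} alone, this will give a boundary proportional to $|F|$ only when $|F|$ is of order $n$. The following lemma shows that this is enough.

\begin{lemma}\label{lem:clean}
Let $r\ge1$ be an integer. Suppose that every subformula of $\Phi$ with at most $r$ clauses is satisfiable, and that $|\partial F|\ge\delta|F|$ whenever $r<|F|\le2r$. Then $\Phi|_\rho$ is an $(r,\delta)$-expander for some $\rho$.
\end{lemma}

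\begin{proof}
Among the subformulas with at most $2r$ clauses, let $F_0$ be a smallest one that maximizes $\delta|F|-|\partial F|$. Either $F_0$ is empty or the maximum is positive, and so $|F_0|\le r$. If $F\subseteq\Phi\setminus F_0$ and $|F|\le r$, then
\[
|\partial F_0|+\delta|F|\le|\partial(F_0\cup F)|\le|\partial F_0|+|\partial F\setminus V(F_0)|,
\]
where the first inequality holds by maximality. Take for $\rho$ an assignment to $V(F_0)$ that satisfies $F_0$.
\end{proof}

\subsection{Bounded density}

\begin{proof}[\bf Proof of Theorem~\ref{thm:het}]
\textbf{(1)} Assume \eqref{eq:cond}, and let $m\le\Delta n$. Given $\zeta\in(0,1/2)$, there is $\eps_0>0$ such that $W(i)\le\zeta(i/n)^{1/k}$ for all $i\le\eps_0n$ and large $n$. We use $p_i\le W(i)/i$ for these $i$, and $p_i\le1/(\eps_0n)$ for the others. For $t\le\eps_0n$ this gives
\[
t\sum_{i>t}p_i^2\le t\zeta^2n^{-2/k}\int_t^\infty x^{2/k-2}\,dx+\frac{t}{\eps_0n}
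\le3\zeta^2\Bigl(\frac tn\Bigr)^{2/k}+\frac t{\eps_0n}.
\]
As $2/k<1$, there is $\eps=\eps(\zeta)\in(0,1/e)$ such that $\kappa(t)\le2\zeta(t/n)^{1/k}$ for all $t\le\eps n$.

Let $E_t$ be the expected number of subformulas with $|F|=t$ and $|\partial F|\le t/\log(n/t)$. Lemma~\ref{lem:moment}, with $\delta=1/\log(n/t)$, yields
\begin{equation}\label{eq:Et}
E_t\le\bigl(eC_0\Delta(2\zeta)^{k-1}\bigr)^t,\qquad t\le\eps(\zeta)n.
\end{equation}
Since $\zeta$ is arbitrary, $E_t\to0$ for each fixed $t$. Now fix $\zeta$ so that the right side of \eqref{eq:Et} is at most $2^{-t}$. By dominated convergence, $\sum_{1\le t\le\eps n}E_t\to0$.

Thus whp every subformula with $1\le t\le\eps n$ clauses has more than $t/\log(n/t)$ boundary variables. None of these subformulas is minimally unsatisfiable, so all of them are satisfiable. Lemma~\ref{lem:clean} applies with $r=\lfloor\eps n/2\rfloor$ and $\delta=1/\log(2/\eps)$, and Lemma~\ref{lem:known}(a),(b) gives both lower bounds.

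\medskip
\noindent\textbf{(2)} If \eqref{eq:cond} fails, then there is $\zeta>0$ such that, along a subsequence, $W(t)^k\ge\zeta t/n$ for some $t=o(n)$. Replacing $t$ by $\max\{t,k\}$ and $\zeta$ by $\zeta/k$, we may assume $t\ge k$. By Lemma~\ref{lem:top}, the clauses in $[t]$ are satisfiable with probability at most $(2e^{-c\Delta\zeta})^t$, which is at most $1/2$ for large $\Delta$. When they are unsatisfiable, $\size(\Phi)\le2^{t+1}$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:power}]
If $ka>1$, then \eqref{eq:a} implies \eqref{eq:cond}. If $ka\le1$, then $W(t)^k\ge ct/n$ for all $t\le n$. For large $m/n$ and $k\le t\le n$, Lemma~\ref{lem:top} then gives $\pr(\size(\Phi)>2^{t+1})\le e^{-t}$.
\end{proof}

\subsection{Growing density}

\begin{proof}[\bf Proof of Theorem~\ref{thm:dense}]
Here $1/k<a<1/2$ and $p_i=\Theta(n^{-a}i^{a-1})$. Hence $\sum_{i>t}p_i^2=O(n^{-2a}t^{2a-1})$ and $\kappa(t)=O((t/n)^a)$. For a small constant $\eps>0$, put
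\[
\sigma=\frac{ka-1}2,\qquad r=\eps\tau,\qquad\delta=\min\Bigl\{\sigma,\,1,\,\frac1{\log(n/r)}\Bigr\}.
\]
Note that $\Delta(\tau/n)^{2\sigma}=1$. So, for $t\le r$,
\[
\frac{C_0m\kappa(t)^{k-\delta}}t\le C\Delta\Bigl(\frac tn\Bigr)^{2\sigma-a\delta}
=C\eps^{2\sigma}\Bigl(\frac nr\Bigr)^{a\delta}\Bigl(\frac tr\Bigr)^{2\sigma-a\delta}
\le\frac12\Bigl(\frac tr\Bigr)^{\sigma}.
\]
By Lemma~\ref{lem:moment}, $\Phi$ fails to be an $(r,\delta)$-expander with probability at most $\sum_{t\le r}2^{-t}(t/r)^\sigma=O(r^{-\sigma})$. Since $\log(n/r)=O(\log\Delta)$, the lower bound follows from Lemma~\ref{lem:known}(a).

For the upper bound, let $t=\lceil K\tau\rceil$ with a large constant $K$. If $\Delta$ is large enough in terms of $K$, then $t\le n$. Moreover $mW(t)^k\ge c\,t\Delta(t/n)^{2\sigma}\ge cK^{2\sigma}t$. By Lemma~\ref{lem:top}, whp the clauses in $[t]$ are unsatisfiable, and then $\deg(\Phi)\le t$.
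\end{proof}

\section{A dichotomy for diffuse formulas}\label{sec:dich}

Our goal here is Theorem~\ref{thm:dich}. A subformula with $t$ clauses whose incidence graph is a tree has $(k-1)t+1$ variables. Put
\[
g(F)=(k-1.1)|F|-|V(F)|,
\]
and call $F$ a \emph{witness} if it is connected and $g(F)>0$. Being a witness does not depend on the signs.

\subsection{Witnesses of intermediate size}

\begin{lemma}\label{lem:witness}
There are $B=B(k,\eta)$ and $\eps=\eps(k,D,\eta)>0$ such that a formula that is diffuse at scale $s$ whp has no witness $F$ with $B<|F|\le\eps s$.
\end{lemma}

\begin{proof}
Let $F$ be a witness with $t\le s/k$ clauses. We list its variables $v_1,v_2,\dots$ and its clauses by a search from an arbitrary variable $v_1$. When $v_j$ is processed, we list one by one the clauses of $F$ that contain it and have not been listed. Say there are $t_j$ of them. After each clause we append its unlisted variables, in increasing order. A clause is \emph{closing} if, at the moment it is listed, it contains a listed variable other than $v_j$. Every other clause brings $k-1$ new variables. As $|V(F)|<(k-1.1)t$, at least $t/(10k)$ clauses are closing.

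The \emph{record} of the search consists of the sequence $(t_j)_{j\le kt}$, padded with zeros, and the positions of the closing clauses. There are at most $2^{(k+1)t}2^t$ records. Fix a record and $v_1$. At each step, the variable sets of the earlier clauses determine the variable $u$ being processed and the set $S$ of the other listed variables, and $|S|\le kt$.

By independence, the probability that $t$ specified clauses have specified variable sets is a product. We sum it over the index and the variable set of each clause, from the last clause to the first. By \eqref{eq:diffuse}, every clause contributes a factor of at most $D$, and a closing one a factor of at most $D(kt/s)^\eta$. With $\sigma=\eta/(20k)$, the expected number of witnesses with $t$ clauses is therefore at most
\[
n\Bigl(2^{k+2}D\,(kt/s)^{2\sigma}\Bigr)^t\le n\,(t/s)^{\sigma t},
\]
provided that $t\le\eps s$ and $\eps\le1/k$ is small enough. The right side decreases in $t$ for $t\le s/e$. So its sum over $B<t\le\eps s$ is at most $n^2(B/s)^{\sigma B}$. Since $s\ge n^\eta$, this is $O(1/n)$ for $B=\lceil3/(\eta\sigma)\rceil$.
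\end{proof}

\begin{lemma}\label{lem:kernel}
Suppose that $\Phi$ has no witness $F$ with $B<|F|\le R$, and no unsatisfiable subformula with at most $B$ clauses. Let $r=R/(1+kB)$. Then there is $\rho$ such that
\begin{equation}\label{eq:treelike}
|V(F)|\ge(k-1.1)|F|\qquad\text{for all }F\subseteq\Phi|_\rho\text{ with }|F|\le r.
\end{equation}
\end{lemma}

\begin{proof}
Among the subformulas whose components all have at most $B$ clauses, let $F_0$ maximize $g$. We put no bound on $|F_0|$ itself. The components of $F_0$ are satisfiable and have disjoint sets of variables, so some assignment $\rho$ to $V(F_0)$ satisfies $F_0$.

If \eqref{eq:treelike} fails, then there is $F\subseteq\Phi\setminus F_0$ with $|F|\le r$ and $|V(F)\setminus V(F_0)|<(k-1.1)|F|$. This says that $g(F_0\cup F)>g(F_0)$. The subformula $F$ meets at most $k|F|$ components of $F_0$. So each component of $F_0\cup F$ either is a component of $F_0$ or has at most $(1+kB)|F|\le R$ clauses. By assumption, the components with more than $B$ clauses have $g\le0$. Since $g$ is additive over components, discarding them does not decrease $g$. What remains contradicts the choice of $F_0$.
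\end{proof}

\subsection{Scattered restrictions}

Lemma~\ref{lem:known}(b) gives nothing when $s\le\sqrt n$, so we need a second restriction. Two distinct variables are \emph{in conflict} in a formula if they occur in the same clause, or in two clauses with a common variable. A set of variables is \emph{scattered} if no two of its elements are in conflict.

\begin{lemma}\label{lem:scatter}
Let $\Psi=\Phi|_\rho$ satisfy \eqref{eq:treelike}, and let $\rho'$ be an assignment to a set $U$ that is scattered in $\Psi$. Then $\Psi|_{\rho'}$ is an $(r,1/6)$-expander.
\end{lemma}

\begin{proof}
Let $F\subseteq\Psi$ have $t\le r$ clauses and $kt-\mu$ occurrences of literals, where $\mu\ge0$. Put $x=|\partial F\cap U|$ and $y=|\partial F\setminus U|$. We have to show that $y\ge t/6$. Each variable of $V(F)\setminus\partial F$ occurs at least twice, so
\begin{equation}\label{eq:xy}
x+y\ge2|V(F)|-(kt-\mu)\ge(k-2.2)t+\mu\ge0.8\,t+\mu.
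\end{equation}
The variables of $\partial F\cap U$ lie in $x$ clauses with pairwise disjoint sets of variables. These clauses contain at least $(k-1)x-\mu$ further variables, none of them in $U$. Each of these either is counted by $y$ or occurs in one of the other $t-x$ clauses. Hence $(k-1)x-\mu\le y+k(t-x)$, and so
\[
x\le\frac{kt+\mu+y}{2k-1}\le0.6\,t+0.2(\mu+y).
\]
Together with \eqref{eq:xy}, this gives $1.2\,y\ge0.2\,t$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:dich}]
By \eqref{eq:diffuse}, a given variable lies in at least $j$ clauses with probability at most $D^j/j!$. So whp no variable lies in more than $\log n$ clauses. Assume this and the conclusion of Lemma~\ref{lem:witness}. Fix any signs for which all subformulas with at most $B$ clauses are satisfiable. Let $\Psi=\Phi|_\rho$ be given by Lemma~\ref{lem:kernel}, with $r=\eps s/(1+kB)$. By Lemmas~\ref{lem:scatter} and~\ref{lem:known}(a), there is a constant $c_0>0$ such that
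\begin{equation}\label{eq:deg}
\deg(\Psi|_{\rho'})\ge c_0s
\end{equation}
for every assignment $\rho'$ to a scattered set. The empty assignment gives $\deg(\Phi)\ge c_0s$, and Lemma~\ref{lem:known}(b) gives $\log\size(\Phi)=\Omega(s^2/n)$.

The conflict graph of $\Psi$ has maximum degree at most $M=\lceil k\log n\rceil^2$. Mark each variable independently with probability $1/(2M)$, and let $U$ consist of the marked variables with no marked neighbor. Then $U$ is scattered. Let $\rho'$ give independent uniform values to the variables of $U$. A given variable receives a prescribed value with probability at least $1/(8M)$. Such events are independent for variables at pairwise distance at least $3$ in the conflict graph, and any $w$ variables include $w/(2M^2)$ variables of this kind. Consequently, a clause involving at least $w$ variables is satisfied by $\rho'$, except with probability at most $\exp(-w/(16M^3))$. The same bound holds for the probability that a monomial involving at least $w$ variables is not set to zero.

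Take $w=c_0s/3$, and suppose that $\Psi$ has a refutation of size less than $\exp(w/(16M^3))$. By the union bound, some $\rho'$ removes all of its clauses or monomials that involve at least $w$ variables. After multilinearization in the algebraic systems, we obtain a refutation of $\Psi|_{\rho'}$ of degree at most $2w+O(1)$. This contradicts \eqref{eq:deg}. Therefore
\[
\log\size(\Phi)\ge\log\size(\Psi)\ge\frac{w}{16M^3}=\Omega\Bigl(\frac s{\log^6n}\Bigr).\qedhere
\]
\end{proof}

\section{Geometric formulas}\label{sec:geo}

We now prove Theorem~\ref{thm:geo}. Put $\theta=1/T$ and $K=2^k+k$, so that $(T_k-1)(K-1)=1$. Let $x_v$ be the position of the variable $v$, and let $|y|$ be the distance from $y$ to $0$ on the torus in the maximum norm. All norms are equivalent, so a clause at $z$ gives to $v$ the weight $\Theta(|z-x_v|^{-d\theta})$. In particular, all weights are bounded away from zero. Hence, given all positions and its earlier draws, the clause draws $v$ next with probability at most $\varphi(z-x_v)$, where
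\begin{equation}\label{eq:phi}
\varphi(y)=\min\bigl\{1,\ C|y|^{-d\theta}/n\bigr\}.
\end{equation}

\subsection{Above the critical temperature}

\begin{lemma}\label{lem:geodiffuse}
Let $T>1$. Conditioned on any positions of the variables, $\Phi$ is diffuse at scale $n$, with constants $D$ and $\eta$ that do not depend on these positions.
\end{lemma}

\begin{proof}
The sets $X_i$ are conditionally independent. Fix $\alpha\in(1,T)$ and put $\eta=1-1/\alpha$. As $\alpha\theta<1$, we have $\|\varphi\|_1\le\|\varphi\|_\alpha=O(1/n)$. So $\pr(u\in X_i)\le k\|\varphi\|_1=O(1/n)$.

Let $\psi(z)=\min\{1,\sum_{v\in S}\varphi(z-x_v)\}$. Then $\int\psi^{1/\eta}\le\int\psi=O(|S|/n)$. Choosing the draw that gives $u$ and a draw that falls in $S$, and using H\"older's inequality, we get
\[
\pr(u\in X_i,\ X_i\cap S\ne\varnothing)\le k^2\int\varphi(z-x_u)\psi(z)\,dz\le\frac Cn\Bigl(\frac{|S|}n\Bigr)^{\eta}.
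\]
It remains to sum over the $m=O(n)$ clauses.
\end{proof}

By Theorem~\ref{thm:dich}, we only have to exclude contradictions of bounded size. Let $H$ be a fixed formula with $k$ literals per clause, whose incidence graph has $N=|H|+|V(H)|$ vertices. For a partition $\cP$ of these vertices, let $|\cP|$ be the number of parts, and let $\cross(\cP)$ be the number of edges between different parts. Define
\[
f(\cP)=|\cP|-\cross(\cP)-(T-1)(N-|\cP|).
\]
We estimate the number of copies of $H$ by power counting, in the manner used for Feynman integrals~\cite{Wei}.

\begin{lemma}\label{lem:power}
The expected number of copies of $H$ in $\Phi$ is at most $n^{\max_{\cP}f(\cP)+o(1)}$.
\end{lemma}

\begin{proof}
Give the vertices $b$ of the incidence graph independent uniform positions $y_b$. By \eqref{eq:phi}, the expectation is $O(n^NI)$, where
\[
I=\ex\prod_{bb'}\varphi(y_b-y_{b'})
\]
and the product is over the edges. Let $J=\lceil T\log_2n\rceil$. For $1\le j\le J$, join any two vertices with $|y_b-y_{b'}|^d\le2^{-j}$, and let $\cP_j$ be the partition into the resulting components. Each $\cP_{j+1}$ refines $\cP_j$, so there are $O(J^N)$ possible sequences $(\cP_j)$. Fix one of them.

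If exactly $i\ge1$ of the partitions separate the ends of an edge $bb'$, then $\cP_{J-i+1}$ separates them. Hence $\varphi(y_b-y_{b'})\le C2^{\theta(J-i+1)}/n=O(2^{-\theta i})$. The last bound also holds for $i=0$, because $\varphi\le1$. So the product in $I$ is $O\bigl(\prod_j2^{-\theta\cross(\cP_j)}\bigr)$.

To bound the probability of the sequence, choose a spanning tree on each part of $\cP_J$, using arbitrary pairs of vertices as edges. Extend this forest so that its trees span the parts of $\cP_{J-1}$, and continue down to $\cP_1$. The ends of a pair added at level $j$ are within distance $N2^{-j/d}$, which has probability $O(2^{-j})$. On a forest these events are independent, and exactly $N-|\cP_j|$ pairs have level at least $j$. So the sequence has probability $O\bigl(\prod_j2^{-(N-|\cP_j|)}\bigr)$.

Since $2^J\ge n^T$, we conclude that
\[
I\le CJ^N\max_{\cP}2^{-J(N-|\cP|+\theta\cross(\cP))}\le CJ^N\max_{\cP}n^{-T(N-|\cP|)-\cross(\cP)}.
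\]
Finally, $N-T(N-|\cP|)-\cross(\cP)=f(\cP)$.
\end{proof}

\begin{lemma}\label{lem:negative}
If $T>T_k$ and $H$ is minimally unsatisfiable, then $f(\cP)<0$ for every $\cP$.
\end{lemma}

\begin{proof}
If all parts are singletons, then $f(\cP)=N-k|H|<0$, because $N<2|H|$ by Lemma~\ref{lem:known}(c). For any other partition with $\cross(\cP)\ge|\cP|$ we have $f(\cP)\le-(T-1)<0$. As $H$ is connected, the only remaining case is $\cross(\cP)=|\cP|-1$, where contracting the parts gives a tree. Then $f(\cP)=1-(T-1)(N-|\cP|)$, and it suffices to prove that
\begin{equation}\label{eq:parts}
N-|\cP|=\sum_{Q\in\cP}(|Q|-1)\ge K-1.
\end{equation}
If there is only one part, this holds because $H$ has at least $2^k$ clauses and at least $k$ variables.

Otherwise, let $Q$ be a leaf of the tree, and let $v$ be the variable on the unique edge that leaves $Q$. Let $H'$ consist of the clauses in $Q$, and $H''$ of the other clauses. Every variable occurs at least twice, so neither $Q$ nor its complement consists of variables only. Thus $H'$ and $H''$ are both nonempty, and by minimality both are satisfiable. They have no common variable other than $v$. Therefore $H'$ becomes unsatisfiable when $v$ is given its value in a satisfying assignment of $H''$, and so $|H'|\ge2^{k-1}$.

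At most one clause of $H'$ has a variable outside $Q$, so $Q$ also contains at least $k$ variables. Hence $|Q|-1\ge2^{k-1}+k-1$. The tree has at least two leaves, and $2^k+2k-2\ge K-1$. This proves \eqref{eq:parts}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:geo} for $T>T_k$]
Let $B$ be given by Lemma~\ref{lem:geodiffuse} and Theorem~\ref{thm:dich}. Up to renaming the variables, there are finitely many minimally unsatisfiable formulas with at most $B$ clauses. By Lemmas~\ref{lem:power} and~\ref{lem:negative}, whp $\Phi$ contains none of them. So whp the second alternative of Theorem~\ref{thm:dich} holds, with $s=n$.
\end{proof}

\subsection{Below the critical temperature}

\begin{proof}[\bf Proof of Theorem~\ref{thm:geo} for $T<T_k$]
Fix $T'$ with $\max\{1,T\}<T'<T_k$. Divide the torus into $L^d$ equal cubes, where $L=\lfloor n^{1/d}\rfloor$. Whp no cube contains more than $\log n$ variables. The expected number of cubes with exactly $k$ variables and exactly $2^k$ clauses is $\Omega(n)$, and moving one point changes their number by at most $2$. By the bounded differences inequality, whp there are $\Omega(n)$ such cubes. Condition on an allocation of the points to the cubes with these two properties.

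Call one of these cubes \emph{tight} if its $K$ points lie in the concentric cube of side $1/(3L)$ and are within distance $n^{-T'/d}$ of each other. The cubes are tight independently, each with probability $\Omega\bigl(n^{-(T'-1)(K-1)}\bigr)$. As $(T'-1)(K-1)<1$, whp there are at least $n^{c}$ tight cubes.

Now condition on all positions, and consider a clause in a tight cube. It gives weight $\Omega(n^{T'\theta})$ to each of the $k$ variables of its cube. The $j$-th layer of cubes around it consists of $O(j^{d-1})$ cubes at distance $\Omega(j/L)$. So all other variables together have weight
\[
O\Bigl(\log n\sum_{j=1}^Lj^{d-1}(j/L)^{-d\theta}\Bigr)=O\bigl(n^{\max\{1,\theta\}}\log^2n\bigr)=o(n^{T'\theta}).
\]
Thus the clause draws the $k$ variables of its cube with probability $1-o(1)$. It follows that each tight cube, independently and with probability bounded away from zero, produces all $2^k$ clauses on its variables. Whp at least one of them does.
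\end{proof}

\section{Community attachment}\label{sec:com}

It remains to prove Theorem~\ref{thm:com}. A given $k$-set of variables within a community is the variable set of a given clause with probability
\begin{equation}\label{eq:local}
\frac{\pi}{q\binom hk}=\Theta\Bigl(\frac{h^{1-k}}n\Bigr).
\end{equation}
For a $k$-set that meets $k$ communities, the probability is $(1-\pi)\big/\bigl(\binom qkh^k\bigr)=O(n^{-k})$.

\begin{lemma}\label{lem:comcore}
For every fixed minimally unsatisfiable $H$, the expected number of copies of $H$ in $\Phi$ is $O(nh^{-\ell})$. If $nh^{-\ell}\to\infty$, then whp $\Phi$ has an unsatisfiable subformula with $2^k$ clauses.
\end{lemma}

\begin{proof}
\textbf{(1)} Let $H$ have $t$ clauses and $v$ variables, so that $t\ge2^k$ and $v\le t-1$. Specify which of its clauses are to be bridges, say $b$ of them. Since $H$ is connected, deleting these clauses from the incidence graph leaves at most $1+(k-1)b$ components. Each component must be placed within one community. So there are at most $q^{1+(k-1)b}h^v$ ways to place the variables. As $n=qh$, the expected number of copies with this specification is
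\[
O\bigl(q^{1+(k-1)b}h^v\,h^{(1-k)(t-b)}\,n^{(1-k)b}\bigr)=O\bigl(nh^{v-1-(k-1)t}\bigr)=O\bigl(nh^{-(k-2)t-2}\bigr)=O(nh^{-\ell}).
\]

\noindent\textbf{(2)} Take a complete binary decision tree of depth $k$. If $h\ge2^k$, label its $2^k-1$ internal nodes with distinct variables. If $h<2^k$, use one variable for each of the $k$ levels. For each leaf, take the clause that is falsified exactly by the assignments leading to that leaf. These $t=2^k$ clauses form an unsatisfiable formula $H$, and all of them contain the variable at the root. Let $v=|V(H)|$.

Let $Z$ count the labelled copies of $H$ that lie within a community. By \eqref{eq:local},
\[
\ex Z=\Theta\bigl(qh^{v-(k-1)t}\bigr)=\Theta(nh^{-\ell}),
\]
where for $h<2^k$ we use that fixed powers of $h$ are of order $1$. Potential copies that use disjoint sets of clause indices are independent. Suppose that a given copy is present, and consider the copies that share with it all but $j$ of their clauses, where $0\le j<t$. They lie in the same community, their root is one of the variables of the given copy, and each of their $j$ other clauses brings at most $k-1$ new variables. So their conditional expected number is
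\[
O\bigl(m^jh^{(k-1)j}(h^{1-k}/n)^j\bigr)=O(1).
\]
Hence $\operatorname{Var}Z=O(\ex Z)$. If $\ex Z\to\infty$, then $Z>0$ whp by Chebyshev's inequality.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:com}]
The case $h/n^{1/\ell}\to0$ is covered by Lemma~\ref{lem:comcore}. Let $h/n^{1/\ell}\to\infty$. By symmetry, the expected number of clauses containing a given variable is $km/n=O(1)$. The expected number containing a given pair is $O(1/h)$ if the pair lies in one community, and $O(1/n)$ otherwise. So the second sum in \eqref{eq:diffuse} is $O(\min\{1,|S|/h\})$, and $\Phi$ is diffuse at scale $h$ with $\eta=1/\ell$. By Lemma~\ref{lem:comcore}, whp it has no unsatisfiable subformula with at most $B(k,\eta)$ clauses. Theorem~\ref{thm:dich} now gives the lower bounds.

Finally, if $\pi m\ge2^kn$, then the clauses within the first community are satisfiable with probability at most
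\[
2^h\bigl(1-\pi2^{-k}/q\bigr)^m\le(2/e)^h\to0.
\]
They involve at most $h$ variables, which gives the upper bounds.
\end{proof}

\end{document}
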